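\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Ker}{\mathrm{Ker}\,}

\title[Homotopical bulk-edge correspondence for Hopf insulator]
{Homotopical bulk-edge correspondence for \\ Hopf insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a Hopf insulator, cut sharply along an arbitrary plane, has surface spectrum at every energy in its bulk gap. This had been observed numerically, and had been explained for certain facets of models with a rotation symmetry. More generally, in any dimension and any of the ten symmetry classes, a Hamiltonian with a gapped sharp surface can be deformed into a stack of decoupled layers without adding bands. We then compute the Hopf invariant from the surface, based on an idea of Gomi: the Fermi curves form a cycle, and the Hopf invariant is the value, on a chain bounding this cycle, of a relative Chern class built from the zero modes and the surface Green function.
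\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Bulk-edge correspondence and Fermi cycles}

A translation invariant tight-binding model with $r$ bands is given by a continuous map $\hat{H} : T^d \to \Herm(\C^r)$ from the torus $T^d = \R^d/2\pi\Z^d$ to the Hermitian matrices. Its Fourier transform is an operator $H$ on $\ell^2(\Z^d, \C^r)$. For a half-space
$$
\Lambda = \{ n \in \Z^d \mid \langle n, \nu \rangle \ge t \}, \qquad (0 \neq \nu \in \R^d,\ t \in \R)
$$
we write $H_\Lambda$ for the compression of $H$ to $\ell^2(\Lambda, \C^r)$. This is the \textit{sharp boundary}: the hoppings that leave $\Lambda$ are removed, and nothing else is changed.

Let $\Lambda = \Z^{d-1} \times \N$, where $\N = \{0, 1, 2, \ldots\}$, and write the momentum as $(k, \theta) \in T^{d-1} \times S^1$. Then $H_\Lambda$ is the direct integral of the \textit{edge Hamiltonians}
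$$
H^\sharp(k) = P \hat{H}(k, \cdot) : L^2_+(S^1, \C^r) \to L^2_+(S^1, \C^r).
$$
Here $P$ is the orthogonal projection onto the space $L^2_+$ of functions with non-negative Fourier modes only. When $\hat{H}$ is everywhere invertible, these are self-adjoint Fredholm operators, and the \textit{Fermi set} is
$$
F = \{ k \mid \Ker H^\sharp(k) \neq 0 \}.
$$

For $d = 2$, the bulk-edge correspondence says that the Chern number of the Bloch bundle is minus the spectral flow of $H^\sharp$ (see \cite{Hatsu}, and \cite[Proposition 2.3]{G} for this form). For a class of Weyl semimetals, Gomi \cite{G}, following Mathai and Thiang \cite{M-T}, made $F$ into a cycle and identified its homology class with a bulk invariant. The cycle is oriented by the spectral flow, and the computation is done by pulling back the solvable local model
\begin{equation} \label{eq:local}
\hat{H}_{\mathrm{loc}}(a, b, \theta) =
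\begin{pmatrix} b & a + e^{i\theta} \\ a + e^{-i\theta} & -b \end{pmatrix},
\end{equation}
whose edge Hamiltonian has the eigenvalue $b$ for $\lvert a \rvert < 1$.

\subsection{Bulk-edge correspondence for Hopf insulators}

Chern numbers are unchanged when trivial bands are added. The \textit{Hopf insulator} of Moore, Ran and Wen \cite{MRW} is the basic example of a phase without this stability. It is a gapped model with $d = 3$ and $r = 2$ whose Chern numbers vanish, but whose valence band, as a map $T^3 \to \C P^1$, has non-zero Hopf invariant $\chi(\hat{H}) \in \Z$. Its surface is invisible to the usual index theory, and the Fermi cycle is null-homologous.

Nevertheless, gapless surface states were found numerically in \cite{MRW}. Deng, Wang, Shen and Duan \cite{DWSD} found them at sharp boundaries in a larger family of models. They pointed out that they had no explanation of why this must happen, since the two-band condition loses its meaning at such a boundary. Alexandradinata, Nelson and Soluyanov \cite{ANS} then showed that a suitable deformation of the surface opens a gap, and identified $\chi$ with a Chern number of all surface bands, regardless of their energy. So any general explanation has to use the sharpness of the boundary.

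The best result in this direction known to us is due to Nelson, Neupert, Alexandradinata and Bzdu\v{s}ek \cite{NNAB} (see also \cite{ZAH, ZNLH}). It concerns models with a rotation symmetry whose valence and conduction bands carry disjoint sets of rotation eigenvalues. There, a returning Thouless pump forces gapless states on the sharp facet normal to the rotation axis. The argument takes place at rotation invariant momenta, and does not apply to other facets or to models without the symmetry. This leaves the following claim open.

\begin{claim} \label{claim}
For a Hopf insulator, with no symmetry assumed:
\begin{enumerate}
\item every sharp surface is gapless;
\item the Hopf invariant can be read off from zero energy data at the surface.
\end{enumerate}
\end{claim}

\subsection{Main result}

We prove (1) in full, including facets of irrational slope.

\begin{thm} \label{thm:gapless}
Let $\hat{H} : T^3 \to \Herm(\C^2)$ be continuous, with eigenvalues $E_\pm$ such that $\max E_- < \min E_+$. Suppose that the Chern numbers vanish and $\chi(\hat{H}) \neq 0$. Then, for every half-space $\Lambda$,
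$$
\sigma(H_\Lambda) = [\min E_-, \max E_+].
$$
\end{thm}

This comes from a statement that covers all unstable invariants at once. We call a Hamiltonian \textit{layered} if it is independent of $\theta$. A \textit{surface symmetry} is a unitary or anti-unitary symmetry which preserves each layer (Definition \ref{dfn:symmetry}). Homotopies are always taken through invertible Hermitian matrices of fixed size.

\begin{thm} \label{thm:layered}
Let $X$ be a compact metric space, and $\hat{H} : X \times S^1 \to \Herm(\C^r)$ continuous and everywhere invertible. If $F = \emptyset$, then $\hat{H}$ is homotopic to the layered Hamiltonian $(k, \theta) \mapsto \hat{H}(k, 0)$. The homotopy preserves all surface symmetries of $\hat{H}$.
\end{thm}

A layered Hamiltonian has $F = \emptyset$. So a homotopy class forces gapless states on the sharp surface \textit{if and only if} it contains no layered Hamiltonian. For the ten symmetry classes with a fixed number of bands (cf.\ \cite{K-Z}), we get:

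\begin{cor} \label{cor:tenfold}
Let $\hat{H} : T^d \to \Herm(\C^r)$ be continuous and everywhere invertible, with any combination of on-site time-reversal, particle-hole and chiral symmetries. If $\hat{H}$ is not homotopic to a constant map through such Hamiltonians, then $0 \in \sigma(H_\Lambda)$ for at least one of the half-spaces $\Lambda = \{ n_j \ge 0 \}$, $j = 1, \ldots, d$.
\end{cor}

We prove (2) of Claim \ref{claim} under the following condition, which holds generically (Proposition \ref{prop:generic}).

\begin{assumption} \label{assumption}
The map $\hat{H} : T^2 \times S^1 \to \Herm(\C^2)$ is smooth, with $\det \hat{H} < 0$. At each $k \in F$:
\begin{enumerate}
\item[(a)] $\Ker H^\sharp(k)$ is $1$-dimensional, so that the eigenvalue $0$ continues to a smooth function $\lambda$ near $F$;
\item[(b)] $d\lambda \neq 0$.
\end{enumerate}
\end{assumption}

Then $F$ is a finite union of circles. Orienting it as the boundary of the side where $\lambda < 0$, we get the \textit{Fermi cycle} $[F] \in H_1(F)$. From the zero modes on $F$ and the Green function of the outermost layer, we will construct a class $e(H^\sharp) \in H^2(T^2, F)$. Let $\deg \hat{H}$ be the degree of the valence band $T^2 \times \{0\} \to \C P^1$, which is minus the Chern number on this torus. We call the Chern numbers on the tori $\gamma \times S^1$, for loops $\gamma$ in $T^2$, \textit{transverse}. If they vanish, then the Hopf invariant is defined in $\Z/(2\deg\hat{H})$ (\S\S\ref{subsec:bulk_index}).

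\begin{thm} \label{thm:main}
Let $\hat{H}$ be as in Assumption \ref{assumption}.
\begin{enumerate}
\item $\langle e(H^\sharp), [T^2] \rangle = 2 \deg \hat{H}$.
\item If the transverse Chern numbers vanish, then there is $\mathcal{D} \in H_2(T^2, F)$ with $\partial \mathcal{D} = [F]$, and for any such $\mathcal{D}$,
$$
\chi(\hat{H}) = \langle e(H^\sharp), \mathcal{D} \rangle \mod 2 \deg \hat{H}.
$$
\end{enumerate}
In particular, for a Hopf insulator this is an equality of integers.
\end{thm}

For example, take the model of \cite{MRW} in the form $\hat{H} = \lvert v \rvert^2 - 2vv^*$, where
$$
v = {}^t(\sin k_x + i \sin k_y, \ e^{i\theta} + \cos k_x + \cos k_y - 2).
$$
Its Fermi set is the circle $(2 - \cos k_x)(2 - \cos k_y) = 3/2$. This circle bounds a disk $\mathcal{D}$, and $\langle e(H^\sharp), \mathcal{D} \rangle = 1 = \chi(\hat{H})$. Details are in \S\S\ref{subsec:example}.

\medskip

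The strategy of Theorem \ref{thm:main} is that of \cite{G}: orient the Fermi set by the spectral flow, and compute in the local model (\ref{eq:local}). There are two differences. The homology class of \cite{G} vanishes here, so we use a chain which bounds the Fermi cycle. Also, the reduction to the local model is a hypothesis in \cite{G}, whereas we prove that it is possible up to homotopy for every $\hat{H}$ in Assumption \ref{assumption} (Proposition \ref{prop:normal_form}).

The analytic input away from $F$ is the classical Wiener--Hopf factorization \cite{C-G}, together with the contraction $z \mapsto tz$ of holomorphic loops \cite{P-S}. Factorizations have been applied to topological phases by Hayashi \cite{Haya}, who uses them to extend symbols in a study of corner states, and by Alase, Cobanera, Ortiz and Viola \cite{ACOV}, who study zero modes. What we exploit is that a factorization does not change the number of bands, and that it can be followed across the Fermi curve.

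\medskip

In \S\ref{sec:local_model}, we state the spectral facts that we need, and deduce Theorems \ref{thm:gapless} and \ref{thm:layered} and Corollary \ref{cor:tenfold}. In \S\ref{sec:Hopf}, we define the bulk and edge indices, prove Theorem \ref{thm:main}, and work out examples. The analytic proofs are collected in \S\ref{sec:spectral_analysis}. Homology and cohomology have integer coefficients, and inner products are anti-linear in the first variable.

\section{Local model}
\label{sec:local_model}

\subsection{Summary of spectral data}

Let $\D$ be the closed unit disk, whose boundary is parametrized by $z = e^{i\theta}$. We identify $u \in L^2_+$ with the holomorphic function $u(z) = \sum_{j \ge 0} u_j z^j$, so that $u_j$ is the amplitude on the $j$th layer. The constants $\C^r \subset L^2_+$ form the outermost layer. For $k \notin F$, we define $r$ by $r$ matrices $\Psi_k(z)$ and $G(k)$ by
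$$
\Psi_k(\cdot) v = H^\sharp(k)^{-1} v \quad (v \in \C^r), \qquad G(k) = \Psi_k(0).
$$
The Hermitian matrix $G(k)$ is the \textit{surface Green function} at zero energy.

\begin{prop} \label{prop:factorization}
Suppose that $\hat{H} : X \times S^1 \to \Herm(\C^r)$ is everywhere invertible, and that all its $\theta$-derivatives are continuous. Then $\Psi$ is continuous and invertible on $(X \backslash F) \times \D$, and
\begin{gather}
\Psi_k(e^{i\theta})^* \hat{H}(k, \theta) \Psi_k(e^{i\theta}) = G(k), \label{eq:factorization} \\
\log \lvert \det G(k) \rvert = - \frac{1}{2\pi} \int_0^{2\pi} \log \lvert \det \hat{H}(k, \theta) \rvert \, d\theta. \label{eq:determinant}
\end{gather}
\end{prop}

Now let $\hat{H}$ be as in Assumption \ref{assumption}. For $k \in F$, let $\psi$ be a unit vector in $\Ker H^\sharp(k)$. Then $\hat{H}(k, \cdot)\psi$ has negative modes only. We write $\varphi \in \C^2$ for its coefficient of $z^{-1}$. This is the amplitude that would hop into the first removed layer.

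\begin{prop} \label{prop:Fermi}
Under Assumption \ref{assumption}, the following holds.
\begin{enumerate}
\item[(a)] For $k \in F$, the function $\psi$ has no zero on $\D$. Also $\varphi \neq 0$ and $\varphi \perp \psi(0)$.
\item[(b)] On a collar $\{ \lvert \lambda \rvert \le \delta \}$ of $F$, there are a smooth orthonormal frame $(e_1, e_2)$ of $\C^2$ and smooth positive functions $g_1, g_2$ such that, away from $F$,
$$
G e_1 = \lambda^{-1} g_1 e_1, \qquad G e_2 = - \lambda g_2 e_2.
$$
On $F$, we have $e_1 = \psi(0)/\lvert \psi(0) \rvert$ and $e_2 = \varphi / \lvert \varphi \rvert$ for a smooth choice of $\psi$.
\item[(c)] The maps $u_1 = \lambda \Psi e_1$ and $u_2 = \Psi e_2$ extend smoothly to $\{ \lvert \lambda \rvert \le \delta \} \times \D$. For $k \in F$,
$$
u_1(k, z) = \lvert \psi(0) \rvert \, \psi(z), \qquad u_2(k, z) = \lvert \varphi \rvert^{-1} z \psi(z).
$$
\end{enumerate}
\end{prop}

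Both propositions are proved in \S\ref{sec:spectral_analysis}. The second says that every Fermi curve behaves like the one in $\hat{H}_{\mathrm{loc}}(0, b, \theta)$, where
$$
\lambda = b, \quad \psi = {}^t(1, 0), \quad \varphi = {}^t(0, 1), \quad G = \mathrm{diag}\big( b^{-1}, -b(1 + b^2)^{-1} \big).
$$
For later use, note that the negative eigenline of $\hat{H}_{\mathrm{loc}}(0, -\cot 2\beta, \theta)$, for $0 < \beta < \pi/2$, is spanned by
\begin{equation} \label{eq:local_line}
{}^t(e^{i\theta} \cos \beta, \ -\sin \beta).
\end{equation}

\subsection{Proof of the existence of surface states}

\begin{dfn} \label{dfn:symmetry}
A \textit{surface symmetry} of $\hat{H} : X \times S^1 \to \Herm(\C^r)$ consists of a continuous map $g : X \to X$, a sign $c$, and a continuous family $\rho(k)$ of unitary, or of anti-unitary, operators on $\C^r$ such that
$$
\hat{H}(gk, \pm\theta) = c \, \rho(k) \hat{H}(k, \theta) \rho(k)^{-1}.
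$$
The sign in front of $\theta$ is $+$ in the unitary case and $-$ in the anti-unitary case.
\end{dfn}

This includes the on-site symmetries, as well as rotations, reflections and glides which preserve the layers. Symmetries which reverse the normal direction are not included.

\begin{proof}[Proof of Theorem \ref{thm:layered}]
The Fej\'er means of $\hat{H}$ in $\theta$ converge to $\hat{H}$ uniformly, and have all its surface symmetries. Since $X$ is compact, a sufficiently close Fej\'er mean has empty Fermi set, and is joined to $\hat{H}$ by the linear homotopy. Thus we may first deform $\hat{H}$ so that Proposition \ref{prop:factorization} applies. We then put
$$
\hat{H}_t(k, \theta) = \big( \Psi_k(te^{i\theta})^* \big)^{-1} G(k) \Psi_k(te^{i\theta})^{-1}, \qquad (0 \le t \le 1).
$$
This is a continuous family of invertible Hermitian matrices. We have $\hat{H}_1 = \hat{H}$ by (\ref{eq:factorization}), while $\hat{H}_0 = G^{-1}$ is layered.

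Given a surface symmetry, let $\rho(k)$ act on each Fourier coefficient. It then conjugates $H^\sharp(k)$ into $c H^\sharp(gk)$ and preserves the constants. Hence $\Psi_{gk}(z) = c \rho \Psi_k(z) \rho^{-1}$ in the unitary case, and $\Psi_{gk}(\bar{z}) = c \rho \Psi_k(z) \rho^{-1}$ in the anti-unitary case. As $c^3 = c$, each $\hat{H}_t$ has the same symmetry.

So the original $\hat{H}$ is symmetrically homotopic to $G^{-1}$. Restricting this homotopy to $\theta = 0$ gives a symmetric homotopy of layered Hamiltonians from $\hat{H}(\cdot, 0)$ to $G^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tenfold}]
Let $p_j : T^d \to T^d$ set the $j$th coordinate to $0$. If all $d$ half-space operators are invertible, then Theorem \ref{thm:layered} gives symmetric homotopies $\hat{H} \simeq \hat{H} \circ p_j$. Each $p_j$ commutes with $k \mapsto -k$, so that symmetric homotopies stay symmetric under composition with $p_j$. Therefore
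$$
\hat{H} \simeq \hat{H} \circ p_1 \simeq \hat{H} \circ p_2 \circ p_1 \simeq \cdots \simeq \hat{H} \circ p_d \circ \cdots \circ p_1,
$$
and the last map is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gapless}]
The spectrum of a compression lies in the convex hull of $\sigma(H)$. Translating approximate eigenvectors deep into $\Lambda$, we also see $\sigma(H) \subset \sigma(H_\Lambda)$. It remains to show that $E \in \sigma(H_\Lambda)$ for $\max E_- < E < \min E_+$. Subtracting $E$ from $\hat{H}$, we assume $E = 0$.

If $\nu$ is rational, then a translation and a change of basis of $\Z^3$ carry $\Lambda$ to $\Z^2 \times \N$. The Chern numbers remain zero, and the valence band remains a homotopically non-trivial map. If $H_\Lambda$ were invertible, then $F$ would be empty. By Theorem \ref{thm:layered}, the valence band would then factor through $T^2$ up to homotopy. A map $T^2 \to \C P^1$ with zero Chern number is null-homotopic, which is a contradiction. The case of an arbitrary $\nu$ follows by approximation (Proposition \ref{prop:irrational}).
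\end{proof}

\section{Homotopical bulk-edge correspondence for Hopf insulators}
\label{sec:Hopf}

\subsection{Definition of the bulk index}
\label{subsec:bulk_index}

The Hermitian $2$ by $2$ matrices with negative determinant form a space homotopy equivalent to $\C P^1$, by taking the negative eigenline. So we replace $\hat{H}$ by its valence band $n : T^2 \times S^1 \to \C P^1$, and orient the source by $dk_x \wedge dk_y \wedge d\theta$. Orthogonal lines are antipodal points of $\C P^1$. Hence \textit{two maps to $\C P^1$ which are nowhere orthogonal are homotopic}.

Let $\omega$ be the standard area form on $\C P^1$ with total area $1$. For smooth $n$ and a local unit section $v$ of the line bundle $n$, we put
$$
\alpha(v) = \frac{1}{2\pi i} v^* dv, \qquad \Omega = d\alpha(v) = n^*\omega.
$$
Let $n^0(k, \theta) = n(k, 0)$ and $\Omega^0 = (n^0)^*\omega$, so that $\deg \hat{H} = \int_{T^2} \Omega^0$.

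Suppose that the transverse Chern numbers vanish. Then the line bundles $n^0$ and $n$ have the same Chern class, and there is a unitary isomorphism $\Phi : n^0 \to n$. The $1$-form $A = \alpha(\Phi v^0) - \alpha(v^0)$ is independent of the local unit section $v^0$ of $n^0$, and satisfies $dA = \Omega - \Omega^0$. We define
\begin{equation} \label{eq:Hopf}
\chi(\hat{H}) = \int_{T^2 \times S^1} A \wedge (\Omega + \Omega^0).
\end{equation}

\begin{lem}
Modulo $2\deg\hat{H}$, the number (\ref{eq:Hopf}) is independent of $\Phi$ and is a homotopy invariant. It vanishes for layered Hamiltonians. If $\deg \hat{H} = 0$, then it equals $\int B \wedge dB$ for a $1$-form $B$ with $dB = \Omega$.
\end{lem}

\begin{proof}
A change of $\Phi$ adds to $A$ a closed form $a$ with integer periods. This adds $2 \int a \wedge \Omega^0 \in (2\deg\hat{H})\Z$ to the integral. Along a homotopy we can extend $\Phi$, and then $d(A \wedge (\Omega + \Omega^0)) = \Omega^2 - (\Omega^0)^2 = 0$, because $\omega^2 = 0$. For a layered Hamiltonian, we can take $A = 0$. If $\deg\hat{H} = 0$, then $\Omega^0 = dB^0$ for a $1$-form $B^0$ on $T^2$. With $B = A + B^0$, Stokes' theorem gives $\int B \wedge \Omega = \int A \wedge \Omega + \int A \wedge \Omega^0$.
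\end{proof}

Thus, for $\deg \hat{H} = 0$, we recover Whitehead's formula \cite{W} for the Hopf invariant. (Part of the physics literature uses the opposite sign.) The ambiguity $2\deg\hat{H}$ is the one in Pontryagin's classification \cite{Pon, Ken}.

\subsection{Definition of the edge index}

From now on, $\hat{H}$ is as in Assumption \ref{assumption}. By (\ref{eq:factorization}), the matrix $G(k)$ has one positive and one negative eigenvalue. Let
$$
L : T^2 \backslash F \to \C P^1
$$
be its negative eigenline. By Proposition \ref{prop:Fermi} (b), on the collar of $F$ we have $L = [e_1]$ where $\lambda < 0$ and $L = [e_2]$ where $\lambda > 0$. Hence $L$ extends smoothly to the compact surface $\hat{T}$ obtained by cutting $T^2$ along $F$.

The line bundle $\mathrm{Hom}(L, L^\perp) = L^* T\C P^1$ on $\hat{T}$ has a nowhere vanishing section $\tau$ over $\partial \hat{T}$, given by
$$
\tau : \psi(0) \mapsto \varphi \quad \text{on the side } \lambda < 0, \qquad
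\tau : \varphi \mapsto \psi(0) \quad \text{on the side } \lambda > 0.
$$
This is independent of the choice of $\psi$, since $\psi(0)$ and $\varphi$ are both linear in $\psi$.

\begin{dfn}
We define $e(H^\sharp) \in H^2(\hat{T}, \partial \hat{T}) = H^2(T^2, F)$ to be the first Chern class of $\mathrm{Hom}(L, L^\perp)$ relative to $\tau$.
\end{dfn}

The components $R$ of $\hat{T}$ form a basis of $H_2(T^2, F)$. The integer $e(R) = \langle e(H^\sharp), R \rangle$ is the algebraic number of zeros on $R$ of a section extending $\tau$. For a component $C$ of $F$, we write $R_\pm(C)$ for the components of $\hat{T}$ on its sides $\pm\lambda > 0$. Then $\mathcal{D} = \sum_R m_R R$ satisfies $\partial \mathcal{D} = [F]$ if and only if
\begin{equation} \label{eq:jump}
m_{R_-(C)} = m_{R_+(C)} + 1 \quad \text{for all } C.
\end{equation}

\begin{lem} \label{lem:bounding}
There is $\mathcal{D} \in H_2(T^2, F)$ with $\partial \mathcal{D} = [F]$ if and only if the transverse Chern numbers vanish. It is unique up to multiples of $[T^2]$.
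\end{lem}

\begin{proof}
We use the exact sequence
$$
0 \to H_2(T^2) \to H_2(T^2, F) \overset{\partial}{\to} H_1(F) \to H_1(T^2).
$$
For a loop $\gamma$ transverse to $F$, the intersection number of $\gamma$ with $F$ counts the sign changes of $\lambda$, and is the spectral flow of $H^\sharp \circ \gamma$. By \cite[Proposition 2.3]{G}, this spectral flow is minus the Chern number of the Bloch bundle on $\gamma \times S^1$. So the image of $[F]$ in $H_1(T^2)$ vanishes exactly when all these Chern numbers do.
\end{proof}

The number $\langle e(H^\sharp), \mathcal{D} \rangle$ is our edge index.

\subsection{Reduction to the local model}

Let $Z = \{ 0 \le \lambda \le \delta \}$ be half of the collar. Choose a continuous function $\beta = \beta(\lambda) \in [0, \pi/2]$ with $\beta(0) = 0$ and $\beta(\delta) = \pi/2$. We define a continuous map $n_{\mathrm{edge}} : T^2 \times S^1 \to \C P^1$ by
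$$
n_{\mathrm{edge}}(k, \theta) =
\begin{cases}
L(k), & (k \notin Z) \\
[\, e^{i\theta} \cos\beta \, e_1 - \sin\beta \, e_2 \,]. & (k \in Z)
\end{cases}
$$
It is layered outside $Z$. On $Z$ it is the local model (\ref{eq:local_line}), written in the frame $(e_1, e_2)$. Its homotopy class is independent of $\beta$.

\begin{prop} \label{prop:normal_form}
The valence band $n$ is homotopic to $n_{\mathrm{edge}}$.
\end{prop}

\begin{proof}
For $k \notin F$ and $z \in \D$, we put
$$
s(k, z) = \Psi_k(z) L(k) \in \C P^1.
$$
On the collar, $s = [u_1]$ where $\lambda < 0$ and $s = [u_2]$ where $\lambda > 0$. By Proposition \ref{prop:Fermi} (a) and (c), both expressions tend to $[\psi(z)]$ on $F$, provided that $z \neq 0$. So $s$ extends continuously to $(T^2 \times \D) \backslash (F \times \{0\})$. The maps
$$
s_\varepsilon(k, \theta) = s(k, \varepsilon e^{i\theta}), \qquad (0 < \varepsilon \le 1)
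$$
are therefore homotopic to each other.

By (\ref{eq:factorization}) and continuity, the Hermitian form $\hat{H}(k, \theta)$ is non-positive on the line $s_1(k, \theta)$. This line is thus never the positive eigenline $n^\perp$, and so $s_1 \simeq n$. It remains to show that $s_\varepsilon$ and $n_{\mathrm{edge}}$ are nowhere orthogonal for some small $\varepsilon$ and a suitable $\beta$.

Let $Y$ be the complement of the interior of $Z$. Since $u_1$ has no zero on $F \times \D$, the map $s$ extends continuously to $Y \times \D$, with $s(k, 0) = n_{\mathrm{edge}}(k, \theta)$. Hence $s_\varepsilon$ tends to $n_{\mathrm{edge}}$ uniformly on $Y \times S^1$ as $\varepsilon \to 0$.

On $Z$, we put $\eta = 1 - \lambda/\delta$ and choose $\beta$ by $\tan\beta = \lambda/(\varepsilon\eta)$. Then $n_{\mathrm{edge}}$ is spanned by
$$
y = \eta z e_1 - \lambda e_2, \qquad (z = \varepsilon e^{i\theta}).
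$$
We have $u_2(k, 0) = -\lambda g_2 e_2$, and on $F$ we have $\partial_z u_2(k, 0) = p e_1$ with $p = \lvert \psi(0) \rvert / \lvert \varphi \rvert$. Extending $p$ to a smooth positive function on $Z$, we get the uniform expansion
$$
u_2(k, z) = p z e_1 - \lambda g_2 e_2 + O(\varepsilon\lambda + \varepsilon^2).
$$
As $\lvert y \rvert \le \varepsilon + \lambda$, there are $c_0, c_1 > 0$, independent of $\varepsilon$, such that
$$
\mathrm{Re} \langle y, u_2 \rangle \ge c_0 (\eta \varepsilon^2 + \lambda^2) - c_1 \varepsilon (\varepsilon + \lambda)^2.
$$
Let $\varepsilon \le \delta/2$. Then either $\eta \ge 1/2$ or $\lambda \ge \varepsilon$, and in both cases
$$
\eta\varepsilon^2 + \lambda^2 \ge (\varepsilon^2 + \lambda^2)/2 \ge (\varepsilon + \lambda)^2/4.
$$
So $\mathrm{Re}\langle y, u_2 \rangle > 0$ on $Z \times S^1$ once $\varepsilon < c_0/4c_1$.
\end{proof}

No condition on Chern numbers was used here. Thus $F$, $L$ and $\tau$ determine the whole homotopy class of $\hat{H}$.

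\subsection{Proof of bulk-edge correspondence for Hopf insulators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:normal_form}, we may compute $\deg\hat{H}$ and $\chi(\hat{H})$ from $n_{\mathrm{edge}}$. The section $\tau$ on the side $\lambda > 0$ is a positive multiple of $e_2 \mapsto e_1$, which is defined on all of $Z$. So we may compute $e(R)$ on the part of $R$ outside the interior of $Z$, and we denote this part by $R$ again.

\smallskip

\textit{Step 1: simplifying the frame.} Both $n_{\mathrm{edge}}$ and the boundary sections depend on $(e_1, e_2)$ only through the induced map $Z \to PU(2)$. The loop $\mathrm{diag}(e^{it}, 1)$ generates $\pi_1(PU(2)) = \Z/2$. Hence we can deform the frame to
$$
e_1 = {}^t(e^{i\xi}, 0), \qquad e_2 = {}^t(0, 1),
$$
where $e^{i\xi} : F \to S^1$ is pulled back to $Z \cong [0, \delta] \times F$. By the homotopy extension property, we can deform $L$ at the same time, keeping $L = [e_1]$ at $\lambda = 0$ and $L = [e_2]$ at $\lambda = \delta$. This changes neither the homotopy class of $n_{\mathrm{edge}}$ nor the integers $e(R)$. We may also assume that $L$ and $\beta$ are smooth, and locally constant near $\partial Z$. Let $w_C$ be the winding number of $e^{i\xi}$ along a component $C$ of $F$, and let $Z_C$ be the corresponding component of $Z$.

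\smallskip

\textit{Step 2: the edge side.} Since $L$ is constant on each boundary circle of $R$, it has a degree $d_R = \int_R L^*\omega \in \Z$. The pull-back of a generic vector field on $\C P^1$ has algebraically $2d_R$ zeros on $R$, and is constant on each boundary circle. Compared with a constant section, $\tau$ is $e^{-i\xi}$ on the negative side of $C$, and $e^{i\xi}$ on the positive side. The boundary orientation agrees with that of $C$ on the negative side, and is opposite on the positive side. So each side contributes $-w_C$:
\begin{equation} \label{eq:eR}
e(R) = 2 d_R - \sum_{C :\, R_-(C) = R} w_C - \sum_{C :\, R_+(C) = R} w_C.
\end{equation}

\smallskip

\textit{Step 3: the degree.} On $Z$, the line $n_{\mathrm{edge}}^0$ has the unit section $v^0 = {}^t(e^{i\xi}\cos\beta, -\sin\beta)$, which gives
$$
\Omega^0 = \frac{1}{2\pi} d(\cos^2\beta) \wedge d\xi.
$$
The orientation of $Z_C$ is that of $[0, \delta] \times C$, and $\cos^2\beta$ decreases from $1$ to $0$. Hence $\int_{Z_C} \Omega^0 = -w_C$, and $\deg\hat{H} = \sum_R d_R - \sum_C w_C$. Summing (\ref{eq:eR}) over $R$ proves (1).

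\smallskip

\textit{Step 4: the Hopf invariant.} Let $\mathcal{D} = \sum_R m_R R$ be given by Lemma \ref{lem:bounding}. For each $C$, we write $m_\pm$ for $m_{R_\pm(C)}$. We define $\Phi$ to be the multiplication by $e^{i m_R \theta}$ over $R$, and by
$$
\Phi v^0 = e^{i m_+ \theta} \cdot {}^t(e^{i(\xi + \theta)} \cos\beta, \ -\sin\beta)
$$
over $Z_C$. These definitions agree on $\partial Z_C$ by (\ref{eq:jump}). We then find $A = m \, d\theta/2\pi$, where the smooth function $m$ on $T^2$ is $m_R$ on $R$ and $m_+ + \cos^2\beta$ on $Z_C$. In particular, $A \wedge dA = 0$. Since $\Omega + \Omega^0 = 2\Omega^0 + dA$, and $\Omega^0 = dm \wedge d\xi/2\pi$ on $Z$, we get
\begin{equation} \label{eq:final}
\chi(\hat{H}) = 2 \int_{T^2} m \, \Omega^0 = \sum_R 2 m_R d_R - \sum_C (m_- + m_+) w_C.
\end{equation}
By (\ref{eq:eR}), the right hand side is $\sum_R m_R e(R) = \langle e(H^\sharp), \mathcal{D} \rangle$.
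\end{proof}

The parity of $\chi$ can be seen from the zero modes alone.

\begin{cor}
In the situation of Theorem \ref{thm:main} (2), the parity of $\chi(\hat{H})$ is that of the number of components $C$ of $F$ for which the loop
$$
\big( \psi(0)/\lvert \psi(0) \rvert, \ \varphi/\lvert \varphi \rvert \big) : C \to PU(2)
$$
is not null-homotopic.
\end{cor}

\begin{proof}
The class of this loop is $w_C$ modulo $2$, and $m_- + m_+$ in (\ref{eq:final}) is odd.
\end{proof}

\subsection{Example}
\label{subsec:example}

For $(M, q) \in \R \times \C$, we put $v = {}^t(q, \ z + M)$ and
$$
\hat{H} = \lvert v \rvert^2 - 2vv^* =
\begin{pmatrix}
\lvert z + M \rvert^2 - \lvert q \rvert^2 & -2q(\bar{z} + M) \\
-2\bar{q}(z + M) & \lvert q \rvert^2 - \lvert z + M \rvert^2
\end{pmatrix}.
$$
This is invertible on the unit circle unless $(M, q) = (\pm 1, 0)$, and we exclude these two points. We first find the Fermi set in this parameter space, by the usual reduction for nearest neighbour models (cf.\ \cite{M-S}).

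If $q = 0$, then $\hat{H}$ is diagonal with definite entries, and $H^\sharp$ is invertible. If $q \neq 0$, we write $M = \varrho\cos\gamma$ and $\lvert q \rvert = \varrho\sin\gamma$ with $0 < \gamma < \pi$. Conjugating by $\mathrm{diag}(q/\lvert q \rvert, 1)$ and then by the rotation through $-\pi/4 - \gamma/2$, we bring $\hat{H}$ to
$$
\begin{pmatrix} \lambda & \bar{f} \\ f & -\lambda \end{pmatrix},
\qquad
\begin{aligned}
\lambda &= (\varrho^2 - 1)\sin\gamma, \\
f &= (1 + \varrho^2)\cos\gamma + 2\varrho\cos\theta - 2i\varrho\sin\gamma\sin\theta.
\end{aligned}
$$
As $\lambda$ is independent of $\theta$, we have $(H^\sharp)^2 \ge \lambda^2$. For $\varrho$ near $1$, the winding number of $f$ is $-1$. Then the Toeplitz operator of $f$ is onto and has a $1$-dimensional kernel, which gives the simple eigenvalue $\lambda$ of $H^\sharp$. So the Fermi set is the sphere $M^2 + \lvert q \rvert^2 = 1$, and its negative side is the inside.

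Now let $(M, q)$ be a smooth function of $k \in T^2$, such that $1$ is a regular value of $\varrho^2$. Assumption \ref{assumption} holds. The Chern numbers vanish, because $v$ trivializes the valence band. We can take $\mathcal{D} = \{ \varrho \le 1 \}$. On $\mathcal{D}$, the homotopy
$$
\Big( tM, \ q \sqrt{(1 - t^2M^2)/(1 - M^2)} \Big), \qquad (0 \le t \le 1)
$$
preserves the sphere and its inside, so that we may compute $e(H^\sharp)$ with $M = 0$. There the constant ${}^t(0, 1)$ is an eigenvector of $H^\sharp$ with eigenvalue $\lvert q \rvert^2 - 1$. Hence $L$ is constant, and on the boundary $\psi = {}^t(0, 1)$ and $\varphi = {}^t(-2q, 0)$. Theorem \ref{thm:main} now reads
\begin{equation} \label{eq:winding}
\chi(\hat{H}) = \text{the winding number of $q$ along the Fermi cycle}.
\end{equation}

\medskip

The first example is the one in \S\ref{sec:introduction}, where $q = \sin k_x + i \sin k_y$ and $M = \cos k_x + \cos k_y - 2$. We have
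$$
\varrho^2 - 1 = 2(2 - \cos k_x)(2 - \cos k_y) - 3.
$$
So $\mathcal{D}$ is a disk containing a single zero $k = 0$ of $q$, and (\ref{eq:winding}) gives $\chi = 1$. As a check on the sign, Whitehead's formula gives $\chi$ as the degree of $v/\lvert v \rvert : T^3 \to S^3$. The point ${}^t(0, 1)$ has the single preimage $(k, \theta) = (0, 0)$, where the local degree is $+1$.

\medskip

The second example shows that $\chi$ gives no lower bound beyond one for the number of Fermi curves. Let $\zeta$ be an oriented complex coordinate on a disk $\lvert \zeta \rvert \le 4$ in $T^2$, and let $N \ge 1$. We take $q = \zeta^N$ for $\lvert \zeta \rvert \le 3$, and cut it off to zero before $\lvert \zeta \rvert = 4$. We take $M = 0$ for $\lvert \zeta \rvert \le 2$, and $M = 2$ outside $\lvert \zeta \rvert < 3$. Then $F$ is the single circle $\lvert \zeta \rvert = 1$, and $\chi = N$. Replacing $q$ by $\bar{q}$ gives $\chi = -N$.

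\medskip

The third example has non-zero degree. Let
$$
\hat{H}(k, \theta) = \begin{pmatrix} b(k) & q(k) e^{i\theta} \\ \bar{q}(k) e^{-i\theta} & -b(k) \end{pmatrix},
$$
where $b$ and $q$ are smooth without common zeros, and $0$ is a regular value of $b$. As in the local model, $F = b^{-1}(0)$ and $G$ is diagonal, with $\psi = {}^t(1, 0)$ and $\varphi = {}^t(0, \bar{q})$. Let $w$ be the winding number of $q$ along $[F]$. Then $e(H^\sharp)$ takes the value $-w$ on each of $\{ b \le 0 \}$ and $\{ b \ge 0 \}$. Hence $\deg\hat{H} = -w$, and $\chi = w$ modulo $2w$. For $w \neq 0$, the Bloch bundle has the Chern numbers of a stack of Chern insulators. Yet every Hamiltonian homotopic to $\hat{H}$ is gapless on the sharp surface parallel to the layers.

\section{Spectral analysis of the edge Hamiltonian}
\label{sec:spectral_analysis}

\subsection{Factorization and its continuation}

For a smooth map $h$ from $S^1$ to the invertible Hermitian matrices, we write $T(h) = Ph$ for the operator on $L^2_+$.

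\begin{lem} \label{lem:regularity}
If $u \in L^2_+$ and $T(h)u$ is smooth, then $u$ is smooth on $\D$. If $h$ and $T(h)u$ depend continuously (resp.\ smoothly) on a parameter in $C^\infty(S^1)$, and $u$ does so in $L^2$, then $u$ does so in $C^\infty(\D)$.
\end{lem}

\begin{proof}
We have $u = T(h^{-1}) T(h) u + P h^{-1} (1 - P) h u$. The operator $T(h^{-1})$ preserves each Sobolev space. The matrix entries of $P h^{-1}(1 - P)$ are the Fourier coefficients of $h^{-1}$ of order $j + l$, with $j \ge 0$ and $l \ge 1$. So this operator maps $L^2$ into each Sobolev space. In both cases, the operator norm is bounded by a $C^m$-norm of $h^{-1}$ for some $m$.
\end{proof}

\begin{lem} \label{lem:division}
Suppose that $T(h)u$ is a constant vector, and that $u(a) = 0$ for some $a \in \D$. Then $y = u/(z - a)$ lies in $\Ker T(h)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regularity}, $y$ is smooth on $S^1$. If $\lvert a \rvert < 1$, then $y \in L^2_+$ is clear. If $\lvert a \rvert = 1$, then the Fourier coefficients satisfy $y_{j-1} = a y_j$ for $j < 0$. Since they tend to zero, we again get $y \in L^2_+$. Next, $(z - a) h y = hu$ has no positive modes. So the coefficients of $x = hy$ satisfy $x_{j} = a x_{j+1}$ for $j \ge 0$. Hence $x_j = \lim_{l \to \infty} a^l x_{j+l} = 0$ for $j \ge 0$.
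\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factorization}]
The continuity follows from Lemma \ref{lem:regularity}. If $\Psi_k(a) v = 0$ for some $a \in \D$ and $v \neq 0$, then Lemma \ref{lem:division} produces a non-zero element of $\Ker H^\sharp(k)$. So $\Psi_k(a)$ is invertible.

On the circle, $\hat{H}\Psi_k$ is the identity plus negative modes, and $\Psi_k^*$ is $G(k)$ plus negative modes. Their product $\Psi_k^* \hat{H} \Psi_k$ is Hermitian and has no positive modes. It is therefore the constant $G(k)$, which is (\ref{eq:factorization}). Finally, $\log\lvert \det\Psi_k \rvert$ is harmonic, so that its mean on the circle is $\log\lvert \det G(k) \rvert$. Taking the determinant of (\ref{eq:factorization}) and averaging its logarithm gives (\ref{eq:determinant}).
\end{proof}

\begin{lem} \label{lem:isotropic}
If $\psi, \psi' \in \Ker T(h)$, then $\psi^* h \psi' = 0$ on $S^1$.
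\end{lem}

\begin{proof}
This function has negative modes only, and so does its complex conjugate $\psi'^* h \psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Fermi}]
(a) A zero $a$ of $\psi$ would give a second zero mode $\psi/(z - a)$, by Lemma \ref{lem:division}. We have $H^\sharp(k)(z\psi) = \varphi$, so that $\varphi = 0$ would give a second zero mode $z\psi$. The coefficient of $z^{-1}$ in $\psi^*\hat{H}\psi = 0$ is $\langle \psi(0), \varphi \rangle$.

(b) The collar is a union of annuli. So we can choose a smooth family $\psi_k$ of unit eigenvectors with eigenvalue $\lambda(k)$ on it. We write $H^\sharp(k)^{-1} = \lambda^{-1}\Pi_k + Q_k$, where $\Pi_k$ is the projection onto $\psi_k$, and the reduced resolvent $Q_k$ is smooth across $F$. For $v \in \C^2$, this gives
\begin{equation} \label{eq:pole}
\lambda \Psi_k(z) v = \langle \psi_k(0), v \rangle \psi_k(z) + \lambda (Q_k v)(z).
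\end{equation}
We apply Lemma \ref{lem:regularity} to $T(\hat{H} - \lambda)\psi_k = 0$ and to $T(\hat{H}) Q_k v = v - \Pi_k v$. It shows that the right hand side of (\ref{eq:pole}) is smooth on the product of the collar and $\D$, if $\delta$ is small.

In particular, $\lambda G$ extends smoothly, and equals $\psi(0)\psi(0)^*$ on $F$. For small $\delta$, it has two smooth eigenlines, and its larger eigenvalue $g_1$ is positive. On $F$, the eigenlines are spanned by $\psi(0)$ and $\varphi$, by (a). We extend the normalizations of these vectors to unit eigenvectors $e_1$ and $e_2$ on the collar. By (\ref{eq:factorization}) and (\ref{eq:determinant}), the function $-\det G$ extends to a smooth positive function. So the second eigenvalue of $G$ is $-\lambda g_2$, with $g_2 = -\det G/g_1$.

(c) The statement about $u_1$ follows from (\ref{eq:pole}) with $v = e_1$. For $v = e_2$, the right hand side of (\ref{eq:pole}) vanishes on $F$. Since $d\lambda \neq 0$, its quotient $u_2$ by $\lambda$ is smooth. By continuity, on $F$ we have $H^\sharp u_2 = e_2$ and $u_2(k, 0) = 0$. Lemma \ref{lem:division} now shows that $u_2 = \kappa z \psi$ for some $\kappa \in \C$. Applying $H^\sharp$ gives $e_2 = \kappa\varphi$, so that $\kappa = \lvert \varphi \rvert^{-1}$.
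\end{proof}

\subsection{Genericity of the assumption}

\begin{prop} \label{prop:generic}
Let $\hat{H} : T^2 \times S^1 \to \Herm(\C^2)$ be smooth, with $\det\hat{H} < 0$. For almost every $\mu$ in a small ball $\mathcal{B} \subset \R^3$ around $0$, Assumption \ref{assumption} holds for
$$
\hat{H} + w_\mu(\theta), \qquad w_\mu(\theta) = \mu_0 + \mu_1\cos\theta + \mu_2\sin\theta.
$$
\end{prop}

The perturbation is scalar, and so leaves the valence band $n$ unchanged.

\begin{proof}
Let $Z_m \subset T^2 \times \mathcal{B}$ be the set where the edge Hamiltonian has a kernel of dimension $m$. Fix a point of $Z_m$, with kernel $K$. Near this point, the Schur complement onto $K$ is a smooth family $S$ of Hermitian forms on $K$, and $Z_m = \{ S = 0 \}$. At the point itself, $dS$ is the restriction to $K$ of the derivative of the edge Hamiltonian.

Suppose $m \ge 2$. By Lemma \ref{lem:isotropic}, any $\psi, \psi' \in K$ satisfy $\det(\psi, \psi') = 0$ on $S^1$, and hence on $\D$. So the evaluation at $z = 0$ has rank at most one on $K$. By Lemma \ref{lem:division}, there is $\psi \neq 0$ with $\psi, z\psi \in K$. The derivative of $(S(\psi, \psi), S(\psi, z\psi)) \in \R \times \C$ in a direction $\mu'$ is
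$$
\frac{1}{2\pi} \Big( \int w_{\mu'} \lvert \psi \rvert^2 d\theta, \ \int w_{\mu'} e^{i\theta} \lvert \psi \rvert^2 d\theta \Big).
$$
If this vanishes, then $\int w_{\mu'}^2 \lvert \psi \rvert^2 d\theta = 0$, and so $\mu' = 0$. Thus $Z_m$ is locally contained in a submanifold of dimension $2$, and its projection to $\mathcal{B}$ has measure zero.

For $m = 1$, we have $\partial S/\partial\mu_0 \neq 0$, so that $Z_1$ is a hypersurface. Condition (b) of Assumption \ref{assumption} says that $\mu$ is a regular value of the projection $Z_1 \to \mathcal{B}$. Sard's theorem completes the proof.
\end{proof}

\subsection{Facets of irrational slope}

\begin{prop} \label{prop:irrational}
Let $\hat{H} : T^d \to \Herm(\C^r)$ be continuous. If $0 \in \sigma(H_\Lambda)$ for every half-space $\Lambda$ with a rational normal, then the same holds for every half-space.
\end{prop}

\begin{proof}
Let $\Lambda$ have a normal $\nu$ which is not a multiple of a rational vector, and fix $\varepsilon > 0$. We choose a self-adjoint translation invariant operator $H'$ of finite range $l$ with $\lVert H - H' \rVert \le \varepsilon$. Let $Q$ be a cube with $N^d$ sites. For $x \in \Z^d$, let $\kappa_x$ be $N^{-d/2}$ times the indicator function of $Q + x$. Then
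$$
\sum_x \kappa_x(y)^2 = 1, \qquad \sum_x \big( \kappa_x(y) - \kappa_x(y + j) \big)^2 \le 2 \lVert j \rVert_1 / N.
$$
So we can fix $N$ such that $\sum_x \lVert [H'_{\Lambda'}, \kappa_x] u \rVert^2 \le \varepsilon^2 \lVert u \rVert^2$ for every subset $\Lambda' \subset \Z^d$ and every $u \in \ell^2(\Lambda', \C^r)$.

Let $Q'$ be $Q$ enlarged by $l$ in all directions. There is a rational vector $\nu'$ such that $\langle y, \nu' \rangle$ and $\langle y, \nu \rangle$ have the same sign, possibly zero, for all $y \in Q' - Q'$. Indeed, this is a finite system of linear equations and strict inequalities with integer coefficients, which has the real solution $\nu$. We put $\Lambda' = \{ \langle \cdot, \nu' \rangle \ge 0 \}$.

By hypothesis, there is $u \neq 0$ with $\lVert H'_{\Lambda'} u \rVert \le 2\varepsilon \lVert u \rVert$. It follows that $\sum_x \lVert H'_{\Lambda'} \kappa_x u \rVert^2 \le (3\varepsilon)^2 \sum_x \lVert \kappa_x u \rVert^2$. So for some $x$, the vector $u' = \kappa_x u$ is non-zero and satisfies
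\begin{equation} \label{eq:quasimode}
\lVert H'_{\Lambda'} u' \rVert \le 3\varepsilon \lVert u' \rVert.
\end{equation}
This inequality involves $\Lambda'$ only through its intersection with $Q' + x$. If $y_0$ minimizes $\langle \cdot, \nu' \rangle$ on this intersection, then
$$
\Lambda' \cap (Q' + x) = \{ y \in Q' + x \mid \langle y - y_0, \nu \rangle \ge 0 \}.
$$
The group $\langle \Z^d, \nu \rangle$ is dense in $\R$, and so some lattice translate of $\Lambda$ meets $Q' + x$ in exactly this set. Thus (\ref{eq:quasimode}) holds for that translate as well, and the distance from $0$ to $\sigma(H_\Lambda)$ is at most $4\varepsilon$. Since $\varepsilon$ is arbitrary, $0 \in \sigma(H_\Lambda)$.
\end{proof}

\end{document}
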